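\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Mackey-Gleason problem without boundedness]{The Mackey-Gleason problem without boundedness: group-valued measures on projections and the Dehn invariant}
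\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP(\mathfrak J)$ be the projection lattice of a JBW$^*$-algebra, let $G$ be any abelian group, and let $\mu:\PP(\mathfrak J)\to G$ be additive on orthogonal pairs. Nothing else is assumed about $\mu$. We prove the following.
\begin{enumerate}[$(a)$]
\item If $\mathfrak J$ is properly non-modular, for instance a properly infinite von Neumann algebra, then $\mu$ extends uniquely to an additive map on $\mathfrak J_{sa}$.
\item For real matrices of size $n\geq4$, quaternionic matrices of size $n\geq 3$ and the exceptional factor, $\mu$ extends uniquely to an additive map on the self-adjoint elements of integer trace.
\item For complex matrices of size $n\geq3$ there is exactly one obstruction to such an extension. It takes values in a quotient of the K\"ahler differentials of $\RR$, and it is governed by the Dehn invariant of Hilbert's third problem.
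\end{enumerate}
The extension property fails for real $3\times3$ matrices. In particular, we determine all finitely additive measures on every complex Hilbert space of dimension at least three. The proofs do not use Gleason's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{frame function} on a finite dimensional Hilbert space is a function on its rays which has the same sum over every orthonormal basis. In answer to a question of G. Mackey, A. Gleason \cite{Gleason} proved that in dimension at least three every non-negative frame function is a quadratic form. Thus additivity on \emph{orthogonal} projections forces a probability assignment to respect every linear relation between projections, commuting or not.\smallskip

The \emph{Mackey-Gleason problem} asks for the same conclusion in general operator algebras without type $I_2$ part. For von Neumann algebras it was solved by E. Christensen \cite{Christensen} and F.J. Yeadon \cite{Yeadon} for positive measures, and by L.J. Bunce and J.D.M. Wright \cite{BW92,BW94} for bounded measures with values in a Banach space. For Jordan algebras, positive measures were treated in \cite{BW85}, and G.M. Escolano, A.M. Peralta and A.R. Villena \cite{EPV} have recently settled the case of bounded Banach space valued measures on a JBW$^*$-algebra.\smallskip

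Each of these theorems has two hypotheses, additivity and boundedness, and the proofs depend on the second throughout: they work near the supremum of the measure and obtain linearity in a limit. This paper determines what the first hypothesis implies by itself.

\begin{definition}
Let $\mathfrak J$ be a JBW$^*$-algebra and let $G$ be an abelian group. A \emph{measure} on $\PP(\mathfrak J)$ is a map $\mu:\PP(\mathfrak J)\to G$ such that $\mu(p+q)=\mu(p)+\mu(q)$ whenever $p\circ q=0$. We call $\mu$ \emph{regular} if it extends to an additive map on the subgroup of $(\mathfrak J_{sa},+)$ generated by the projections.
\end{definition}

Equivalently, $\mu$ is regular when $\sum p_i=\sum q_j$ implies $\sum\mu(p_i)=\sum\mu(q_j)$ for all finite families of projections. One cannot ask for a linear extension, since the composition of a state with a discontinuous additive function on $\RR$ is a measure. These compositions are the standard examples of unbounded frame functions (see \cite{Dvurecenskij}), and they are regular. The question is whether there are measures of any other kind. In the language of \cite{FB}, we ask for the \emph{universal group} of the projection lattice.\smallskip

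The earlier results known to us are of two sorts. S.V. Dorofeev \cite{Dorofeev} showed that \emph{completely} additive real measures on von Neumann algebras without finite type $I$ part are automatically bounded. For finitely additive measures there are non-existence theorems of Kochen-Specker type. M. Navara and P. Pt\'ak \cite{NP} proved that $\ZZ/2\ZZ$-valued frame functions on $\RR^n$ are constant for $n\geq5$, and V. Vor\'a\v cek and M. Navara \cite{VN} reached $n=3$. The closest work is that of J. Harding, E. Jager and D. Smith \cite{HJS}. They proved that an infinite dimensional Hilbert space carries no non-trivial measure with values in a finite abelian group, so that its universal group is divisible.\smallskip

Our main result, Theorem~\ref{t main}, describes all measures on every properly non-modular JBW$^*$-algebra, and on every factor of type $I_n$, $3\leq n<\infty$, with one exception. Write $H_n(\KK)$ for the hermitian $n\times n$ matrices over $\KK$, and $H_n(\KK)^{\ZZ}$ for those of integer trace. The answer is as follows.
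\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
self-adjoint part & universal group\\ \hline
properly non-modular & $\mathfrak J_{sa}$\\
$H_n(\RR)$, $n\geq4$; \ $H_n(\HH)$, $n\geq3$; \ $H_3(\OO)$ & $H_n(\KK)^{\ZZ}$\\
$H_n(\CC)$, $n\geq 3$ & $H_n(\CC)^{\ZZ}\oplus\DD$
\end{tabular}
\end{center}
Here
$$\DD=\Omega^1_{\RR/\QQ}\big/\{a\,db-b\,da:\ a^2+b^2=1\},$$
and the additional invariant of a unit vector $x\in\CC^n$ is the class of $\operatorname{Im}\sum_j\overline{x_j}\,dx_j$. This is the formula for Berry's connection \cite{Berry}, read with K\"ahler differentials. It is the only obstruction because the failure of regularity annihilates the Dehn invariant of every tetrahedron. The exception is $H_3(\RR)$, the very case to which Gleason reduced his theorem. There we construct non-regular measures from valuations (Proposition~\ref{p three}), so the bound $n\geq4$ is sharp.\smallskip

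For the algebras in the table we obtain two further consequences. First, the theorem of \cite{BW94,EPV} holds for bounded measures with values in any Hausdorff topological vector space (Corollary~\ref{c tvs}). This includes $L_p$ for $0\leq p<1$, where there are no functionals with which to reduce to the scalar case. Second, Gleason's theorem has an exact finite form: the linear relations among finitely many rational projections are already forced by a finite configuration (Corollaries~\ref{c scissors} and~\ref{c finite}). Our methods do not settle algebras of type $II_1$, and we treat modular type $I$ algebras only when they are factors.\smallskip

The rest of this section collects background. Section~\ref{sec: local} contains two tools for building additive maps. Real matrices are studied in Section~\ref{sec: real}, and the other factors of type $I_n$ in Section~\ref{sec: complex}. Section~\ref{sec: infinite} deals with properly non-modular algebras. The main theorem, its consequences and the counterexample in dimension three are in Section~\ref{sec: main}.

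\subsection{Basic notions and definitions}\ \smallskip

We follow \cite{HOS} for Jordan operator algebras. We work in the JBW-algebra $J=\mathfrak J_{sa}$, and speak of measures \emph{on $J$}. As usual $U_a(b)=2a\circ(a\circ b)-a^2\circ b$, and a \emph{symmetry} is an element of $J$ with square $\unit$. The \emph{corner} of a projection $d$ is $J_d=U_d(J)$. A projection is \emph{modular} if the lattice of its subprojections is modular, and $J$ is \emph{properly non-modular} if it has no non-zero modular central projection. For a von Neumann algebra this means properly infinite.\smallskip

The additive group generated by the projections is denoted by $J^{\ZZ}$. The additive extension of a regular measure to $J^\ZZ$ is unique. Regular measures form a group, which is stable under composition with Jordan automorphisms. We shall often use the following elementary fact.

\begin{remark}\label{r interval}
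Let $V$ be an ordered real vector space with order unit $e$. Suppose that $\alpha:[0,e]\to G$ satisfies $\alpha(x+y)=\alpha(x)+\alpha(y)$ whenever $x,y\geq0$ and $x+y\leq e$. Then $\alpha$ extends uniquely to an additive map on $V$. Indeed, for $x\geq 0$ the element $m\,\alpha(x/m)$ does not depend on the large integer $m$ and is additive in $x$, and one passes to differences.
\end{remark}

\subsection{Factors of type \texorpdfstring{$I_n$}{In}}\label{subsec: factors}\ \smallskip

The JBW-factors of type $I_n$ with $3\leq n<\infty$ are $H_n(\KK)$ for $\KK=\RR,\CC,\HH$, and $H_3(\OO)$ \cite[Theorem 5.3.8]{HOS}; see \cite{FK} for their elementary properties. The trace $\tr$ is normalised to be $1$ on minimal projections, and $J^0$ is its kernel. We write $[x]=xx^*$ for the projection determined by a unit vector $x$. A \emph{standard subfactor} is a Jordan subalgebra, not necessarily unital, which is a factor of rank at least two and whose minimal projections are minimal in $J$.\smallskip

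If $d$ has rank two, then $J_d^0$ is a Euclidean space of dimension $1+\dim_\RR\KK$. The minimal projections under $d$ are the elements $\frac12(d+a)$ with $a$ in its unit sphere, so their differences fill its unit ball. By the spectral theorem it follows that
\begin{equation}\label{eq generated}
B^{\ZZ}=\{x\in B:\tr x\in\ZZ\}=B^0\oplus\ZZ p_0
\end{equation}
for every standard subfactor $B$ and every minimal $p_0\in B$. It also follows that each element of the unit ball of $B^0$ is a sum of a bounded number of terms $\pm p$ with $p\in\PP(B)$. By \eqref{eq generated}, a measure $\mu$ is regular on $B$ if and only if there is an additive $\Phi:B^0\to G$ with $\mu(p)-\mu(q)=\Phi(p-q)$ for all minimal $p,q\in B$.\smallskip

We need the following freedom in choosing coordinates. Let $e_1,e_2,e_3$ be orthogonal minimal projections, and let $w_2\in J_{12}$ and $w_3\in J_{13}$ belong to the corresponding Peirce spaces. Then there is an isomorphism $J_{e_1+e_2+e_3}\cong H_3(\KK)$ which takes the $e_i$ to the diagonal matrix units and $w_2,w_3$ to real matrices. For associative $\KK$ this is a choice of orthonormal basis. For $\OO$ it is the strong coordinatization theorem \cite[Chapter III]{Jacobson}.

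\begin{lemma}\label{l triples}
If $\KK\neq\RR$ and $n\geq 3$, any three minimal projections $p,q,r$ of $H_n(\KK)$ lie in a standard subfactor isomorphic to $H_3(\CC)$.
\end{lemma}

\begin{proof}
Choose $e_1=p$, $e_2$ and $e_3$ with $q\leq e_1+e_2$ and $r\leq e_1+e_2+e_3$. Choose coordinates in which $q_{12}$ and $r_{13}$ are real. Since $r$ has rank one, $r_{11}r_{23}=\overline{r_{12}}\,r_{13}$, and $r_{12}=0$ if $r_{11}=0$. In either case all entries of $p,q,r$ lie in one copy of $\CC$ inside $\KK$.
\end{proof}

\subsection{K\"ahler differentials and the Dehn invariant}\ \smallskip

Let $\Omega=\Omega^1_{\RR/\QQ}$ be the real vector space generated by symbols $da$, $a\in\RR$, subject to $d(a+b)=da+db$ and $d(ab)=a\,db+b\,da$. Recall that $da=0$ for algebraic $a$, and that $da$ and $db$ are linearly independent exactly when $a$ and $b$ are algebraically independent. Put $d(a+ib)=da+i\,db$. For $x=(a_j+ib_j)_j\in\CC^n$ define
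$$\omega(x)=\operatorname{Im}\sum_j\overline{x_j}\,dx_j=\sum_j(a_j\,db_j-b_j\,da_j)\in\Omega .$$
For $n=1$, the map $\omega$ vanishes on $\RR$ and is a homomorphism on the circle group $\TT$. As $\TT$ is divisible, $\DD=\Omega/\omega(\TT)$ is a vector space over $\QQ$. It is non-zero, because the exterior derivative $a\,db\mapsto da\wedge db$ is non-zero on $\Omega$ and vanishes on $\omega(\TT)$.\smallskip

The \emph{Dehn invariant} of a Euclidean tetrahedron with edge lengths $\ell_k$ and dihedral angles $\theta_k$ is $\sum_{k=1}^6\ell_k\otimes\theta_k\in\RR\otimes_\ZZ(\RR/\pi\ZZ)$. We shall use B. Jessen's description of the group that these elements generate.

\begin{theorem}[Jessen \cite{Jessen}; see also \cite{Dupont}]\label{t Jessen}
The homomorphism
$$\RR\otimes_\ZZ(\RR/\pi\ZZ)\to\Omega,\qquad \ell\otimes\theta\mapsto\ell\,\omega(e^{i\theta}),$$
is surjective, and its kernel is generated by the Dehn invariants of tetrahedra.
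\end{theorem}

In the references $\omega(e^{i\theta})$ appears, up to sign, as $d(\sin\theta)/\cos\theta$.

\section{From corners of rank two to the whole factor}\label{sec: local}

The second half of the next proof is the classical argument for odd orthogonally additive maps (cf. \cite{Ratz}).

\begin{lemma}\label{l sphere}
Let $\Sigma$ be the unit sphere of a Euclidean space $E$ with $3\leq\dim E<\infty$. Let $F:\Sigma\to G$ be such that $F(a)+F(b)$ depends only on $a+b$. Then there is an additive $D:E\to G$ with $F(a)-F(b)=D(a-b)$ for all $a,b\in\Sigma$.
\end{lemma}

\begin{proof}
By hypothesis, $D(a-b)=F(a)-F(b)$ defines an odd map on the closed ball of radius $2$. Let $v\perp w$ and $|v+w|\leq2$. Choose $c\perp v,w$ with $|c|^2=1-\frac14|v+w|^2$. The three points
$$c+\tfrac12(v+w),\qquad c+\tfrac12(w-v),\qquad c-\tfrac12(v+w)$$
lie on $\Sigma$ and have successive differences $v$ and $w$. Hence $D(v+w)=D(v)+D(w)$.\smallskip

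Now let $a\in\Sigma$ and $s,t\geq0$ with $s+t\leq2$, and take $z\perp a$ with $|z|^2=st$. Then $sa+z\perp ta-z$, so
$$D((s+t)a)=D(sa+z)+D(ta-z)=D(sa)+D(ta).$$
By Remark~\ref{r interval} and oddness, $s\mapsto D(sa)$ extends from $[-2,2]$ to an additive map $\alpha_a$ on $\RR$. If $(a_i)$ is an orthonormal basis, then $\sum s_ia_i\mapsto\sum\alpha_{a_i}(s_i)$ is an additive extension of $D$.
\end{proof}

\begin{proposition}\label{p gluing}
Let $\mu$ be a measure on a factor $J$ of type $I_n$, $3\leq n<\infty$. Suppose that $\mu$ is regular on every corner of rank two, and that any three minimal projections lie in a standard subfactor on which $\mu$ is regular. Then $\mu$ is regular.
\end{proposition}

\begin{proof}
For $d$ of rank two let $\Phi_d$ be the additive extension of $\mu$ to $J_d^\ZZ$. For distinct minimal projections $p,q$ and $t\in\RR$ put $k_t(p,q)=\Phi_{p\vee q}(t(p-q))$, and let $k_t(p,p)=0$. Suppose that $p\neq q$ lie in a standard subfactor $B$ on which $\mu$ is regular, with extension $\Phi_B$. By \eqref{eq generated}, $t(p-q)$ is an integer combination of projections of $B$ under $p\vee q$, so $k_t(p,q)=\Phi_B(t(p-q))$. The second hypothesis therefore gives
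$$k_t(p,q)+k_t(q,r)=k_t(p,r)$$
for all minimal $p,q,r$. Fix a minimal $p_0$, and define $Q$ on the positive elements of rank one by $Q(tp)=k_t(p,p_0)$.\smallskip

We claim that $\sum_iQ(x_i)$ depends only on $z=\sum_ix_i$. We argue by induction on the rank of a projection $c$ with $z\in J_c$; note that all the $x_i$ then lie in $J_c$. If $c$ has rank two and $r\leq c$ is minimal, then
$$\sum_iQ(x_i)=\Phi_c\big(z-(\tr z)r\big)+k_{\tr z}(r,p_0),$$
as required. Let $c$ have larger rank, and fix a minimal $e\leq c$. Suppose that two terms $x,x'$ are not orthogonal to $e$. If they are proportional, replace them by their sum. Otherwise $x+x'$ is invertible in a corner $J_d$ of rank two. Counting ranks, there is a minimal projection $y\leq d\wedge(c-e)$. For a suitable $s>0$ the element $x+x'-sy$ is positive of rank one, and we replace $x,x'$ by $x+x'-sy$ and $sy$. By the rank two case, these replacements do not change $\sum_iQ(x_i)$.\smallskip

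We may thus assume that all terms lie in $J_{c-e}$, except for a single term $x_1$ when $\tr(z\circ e)>0$. In that case
$$U_z(e)=U_{x_1}(e)=\tr(x_1\circ e)\,x_1=\tr(z\circ e)\,x_1,$$
so $x_1$ is determined by $z$. The induction hypothesis applies to the other terms, and the claim follows.\smallskip

Consequently $Q$ extends to an additive map on the positive cone, and then on $J$. Finally, $Q(p)-Q(q)=k_1(p,q)=\mu(p)-\mu(q)$ for all minimal $p,q$.
\end{proof}

\section{Real symmetric matrices}\label{sec: real}

Identify $\RR^4$ with $\HH$. Let $E$ be the space of imaginary quaternions and $\Sigma$ its unit sphere. For $a,b\in E$ put
$$S(a,b)x=ax\bar b\qquad(x\in\HH).$$
If $a,b\in\Sigma$, then $S(a,b)$ is a symmetry of trace zero in $H_4(\RR)$. Every such symmetry arises in this way: for orthonormal $x,y\in\HH$, the fixed plane of $S(y\bar x,\bar xy)$ is spanned by $x$ and $y$. These symmetries span $H_4(\RR)^0$, so a dimension count shows that $S$ induces a linear isomorphism $E\otimes_\RR E\cong H_4(\RR)^0$. If $a\perp a'$ and $b\perp b'$ in $\Sigma$, then $S(a,b)$ and $S(a',b')$ commute, and their product is $S(aa',bb')$.\smallskip

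We first dispose of $2$-torsion. The following lemma is also a consequence of \cite{VN}. We give a direct proof, whose first step is the Mermin-Peres parity argument \cite{Mermin}.

\begin{lemma}\label{l parity}
A measure $\mu$ on $H_4(\RR)$ with $2\mu=0$ is constant on minimal projections, and $\mu(\unit)=0$.
\end{lemma}

\begin{proof}
For a symmetry $S$ put $\chi(S)=\mu(\frac12(\unit-S))$. Since $2\mu=0$, we have $\chi(SS')=\chi(S)+\chi(S')$ for commuting symmetries, and $\chi(S)+\chi(-S)=\mu(\unit)$. Write $F(a,b)=\chi(S(a,b))$. If $a\perp a'$ and $b\perp b'$, then $b'b=-bb'$, and so
$$F(a,b)+F(a',b')+F(a,b')+F(a',b)=\mu(\unit).$$
Summing over the three pairs $\{a,a'\}$ in an orthonormal basis of $E$ gives $\mu(\unit)=0$. Any two points of $\Sigma$ are orthogonal to a third, so the displayed sum now vanishes for all $a,a',b,b'\in\Sigma$. Thus $F$ is a function of $a$ plus a function of $b$.\smallskip

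For $x=e^{i\xi}$ and $y=e^{i\eta}j$ we have $y\bar x=e^{i(\eta+\xi)}j$ and $\bar xy=e^{i(\eta-\xi)}j$. Hence $f(\xi)=\mu[x]$ and $g(\eta)=\mu[y]$ satisfy
$$f(\xi)+g(\eta)=\varphi(\eta+\xi)+\psi(\eta-\xi)$$
for some functions $\varphi$ and $\psi$. Take successive differences with increments $(s,s)$, $(s,-s)$ and $(s,0)$. We get $\Delta_s^3f=0$, where $\Delta_sf=f(\cdot+s)-f$. As $2f=0$, it follows that $\Delta_{4s}f=\Delta_s^4f=0$, so $f$ is constant. The identification of $\RR^4$ with $\HH$ can be chosen so that $\CC$ is any given plane, and the lemma follows.
\end{proof}

\begin{theorem}\label{t real}
Every measure on $H_n(\RR)$, $n\geq4$, is regular.
\end{theorem}

\begin{proof}
Any three minimal projections lie in a corner of rank four, so by Proposition~\ref{p gluing} we may assume that $n=4$. If $z=\sum_m m\,p_m$ is the spectral decomposition of an element with integer spectrum, put $\hat\mu(z)=\sum_m m\,\mu(p_m)$. This map is additive on commuting elements. Define
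$$F(a,b)=2\hat\mu(S(a,b))\qquad(a,b\in\Sigma),$$
which is odd in each variable.\smallskip

Let $a\perp a'$ and $b\perp b'$ in $\Sigma$. Write $a_\theta=a\cos\theta+a'\sin\theta$ and $b_\phi=b\cos\phi+b'\sin\phi$. The symmetries $S_1=S(a_\theta,b_\phi)$ and $S_2=S(a_{\theta+\pi/2},b_{\phi+\pi/2})$ commute. By bilinearity, $S_1+S_2$ depends only on $\theta-\phi$, and $S_1-S_2$ depends only on $\theta+\phi$. Therefore
$$F(a_\theta,b_\phi)=\hat\mu(S_1+S_2)+\hat\mu(S_1-S_2)=f(\theta-\phi)+g(\theta+\phi)$$
for some functions $f$ and $g$. It follows that
\begin{equation}\label{eq wave}
F(a_s,b)+F(a_{-s},b)=F(a,b_s)+F(a,b_{-s})\qquad(s\in\RR).
\end{equation}
The right-hand side does not involve $a'$, and $a_s+a_{-s}=2a\cos s$. Together with oddness, this shows that $F(\cdot,b)$ satisfies the hypothesis of Lemma~\ref{l sphere}. So does $F(a,\cdot)$. Let $D_b$ and $D'_a$ be the resulting additive maps on $E$. By oddness, \eqref{eq wave} says that $D_b(ra)=D'_a(rb)$ for $r=2\cos s$. The same then holds for all real $r$.\smallskip

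Define $B:E\times E\to G$ by
$$B(ra,r'b)=D_b(rr'a)=D'_a(rr'b)\qquad(a,b\in\Sigma,\ r,r'\geq0).$$
The first expression shows that $B$ is additive in the first variable, and the second that it is additive in the second. Moreover $B(rv,w)=B(v,rw)$ for $r\geq 0$, and hence for all real $r$. So $B$ induces an additive map $\Psi$ on $E\otimes_\RR E\cong H_4(\RR)^0$. For $S=S(a,b)$ with $a,b\in\Sigma$ we have
$$\Psi(2S)=D_b(2a)=2F(a,b)=4\hat\mu(S).$$

If $p\perp q$ are minimal, then $2(p-q)$ is a sum of two commuting symmetries of trace zero. Hence $\Psi(4(p-q))=8(\mu(p)-\mu(q))$. Passing through a third minimal projection orthogonal to both, we get this identity for all minimal $p,q$. Fix a minimal $p_0$. The measure
$$\nu(p)=\mu(p)-(\tr p)\,\mu(p_0)-\Psi\big(\tfrac12(p-(\tr p)p_0)\big)$$
satisfies $8\nu=0$ and $\nu(p_0)=0$. Lemma~\ref{l parity}, applied in turn to $4\nu$, $2\nu$ and $\nu$, gives $\nu=0$.
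\end{proof}

\section{Complex, quaternionic and exceptional factors of type \texorpdfstring{$I_n$}{In}}\label{sec: complex}

As in \cite{Gleason,CKM}, we fix a pole and combine a measure with its images under maps that fix the pole. The next lemma takes the place of the continuity and monotonicity arguments in those papers.

\begin{lemma}\label{l latitude}
Let $e$ be a minimal projection of $H_3(\CC)$, and let $L_t$ be the set of minimal projections $p$ with $\tr(e\circ p)=t$. Suppose that a measure $\nu$ is constant on $L_{1/2}$. Then there are $c\in G$ and an additive $\alpha:\RR\to G$ such that $\nu=c+\alpha(t)$ on $L_t$ for every $t\in[0,1]$. In particular, $\nu$ is regular.
\end{lemma}

\begin{proof}
Write $\CC^3=\CC^2\oplus\CC$, with $e$ the projection onto the last coordinate. The group $U(2)$ acts transitively on each $L_t$. Whenever $t_1+t_2+t_3=1$ with $t_i\geq0$, there are orthogonal projections $p_i\in L_{t_i}$.\smallskip

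Let $0<t<\frac12$, and take orthogonal $p\in L_t$, $q\in L_{1/2-t}$ and $r\in L_{1/2}$. Write
$$p=\big[(w,\sqrt t\,)\big],\qquad q=\big[(w',\sqrt{1/2-t}\,)\big].$$
Since $p\perp q$, the vectors $w,w'\in\CC^2$ are not orthogonal. They are not parallel either, for otherwise $r$ would belong to $L_0$. By hypothesis,
$$\nu(VpV^*)+\nu(VqV^*)=\nu(\unit)-\nu(VrV^*)$$
does not depend on $V\in U(2)$. So the function $V\mapsto\nu(VpV^*)$ is right invariant under the stabiliser of $w'$, as well as under that of $w$. These stabilisers are one-parameter groups $\exp(i\RR P)$ and $\exp(i\RR P')$, where $P$ and $P'$ are non-commuting projections of rank one. As $iP$ and $iP'$ generate the Lie algebra $\mathfrak u(2)$, the two groups generate the connected group $U(2)$ as an abstract group. Hence $\nu$ is constant on $L_t$.\smallskip

Every member of $L_0$ is the complement of the sum of two orthogonal members of $L_{1/2}$. For $t>\frac12$, every member of $L_t$ is the complement of an orthogonal sum of a member of $L_{1-t}$ and a member of $L_0$. Thus $\nu$ takes a constant value $\gamma(t)$ on every $L_t$. For $s+t\leq 1$ we have
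$$\gamma(s)+\gamma(t)=\nu(\unit)-\gamma(1-s-t)=\gamma(s+t)+\gamma(0),$$
and Remark~\ref{r interval} applies to $\gamma-\gamma(0)$.
\end{proof}

We call a measure \emph{balanced} if, for minimal projections $p$ and $q$, the element $\mu(p)+\mu(q)$ depends only on $p+q$.

\begin{proposition}\label{p balanced}
If $\KK\neq\RR$ and $n\geq3$, every balanced measure on the factor $H_n(\KK)$ is regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{l sphere}, $\mu$ is regular on every corner $J_d$ of rank two; let $\Phi_d$ be its extension. By Lemma~\ref{l triples} and Proposition~\ref{p gluing}, we may assume that $J=H_3(\CC)$.\smallskip

Let $e$ be minimal, let $d=\unit-e$, and let $\sigma$ be conjugation by $\unit-2e$. Consider the linear map $\pi:J\to J_d^0$, $\pi(x)=2dxd-\tr(dxd)\,d$, and the measure
$$\nu(p)=\mu(p)+\mu(\sigma p)-\Phi_d(\pi(p)).$$
If $p\in L_{1/2}$, then $p\perp\sigma p$ and $p+\sigma p=e+q$, where $q=2dpd$ is a minimal projection under $d$. Thus
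$$\nu(p)=\mu(e)+\mu(q)-\Phi_d(q-\tfrac12d)=\mu(e)+\Phi_d(\tfrac12d).$$
By Lemma~\ref{l latitude}, $\nu$ is regular. Hence so is $\mu+\mu\sigma$.\smallskip

The maps $\sigma_1,\sigma_2,\sigma_3$ attached to three orthogonal minimal projections satisfy $\sigma_3\sigma_1=\sigma_2$. Therefore
$$2\mu=(\mu+\mu\sigma_1)+(\mu+\mu\sigma_2)-(\mu+\mu\sigma_3)\sigma_1$$
is regular. Its extension $\Psi$ agrees with $2\Phi_d$ on $J_d^\ZZ$ for every $d$ of rank two. So
$$\Psi(\tfrac12(p-q))=\Phi_{p\vee q}(p-q)=\mu(p)-\mu(q)$$
for all distinct minimal $p,q$, and $\mu$ is regular.
\end{proof}

\subsection{The twist of a measure}\ \smallskip

Let $\mu$ be a measure on $H_n(\CC)$, $n\geq3$. For orthonormal $x,y\in\CC^n$ and $t\in[0,1]$ put
$$h_t(x,y)=\mu\big[\sqrt t\,x+\sqrt{1-t}\,y\big]+\mu\big[\sqrt t\,x-\sqrt{1-t}\,y\big].$$
The two projections here have sum $2t[x]+2(1-t)[y]$, which does not depend on the phase of $x$. The value $h_t(x,y)$ may depend on it, but only in a very restricted way.

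\begin{lemma}\label{l twist}
There is a unique biadditive map $A_\mu:\RR\times\TT\to G$ such that
$$h_t(ux,y)-h_t(x,y)=A_\mu(t,u)$$
for all orthonormal $x,y$, all $t\in[0,1]$ and all $u\in\TT$. It vanishes when $t=\frac12$, and when $u$ is a root of unity.
\end{lemma}

\begin{proof}
Fix $x$ and $u$, and work in any three dimensional subspace containing $x$. Let $e=[x]$, let $\sigma$ be conjugation by $\unit-2e$, and let $\tau$ be conjugation by $ue+(\unit-e)$. The measure $(\mu+\mu\sigma)\tau-(\mu+\mu\sigma)$ takes the value $h_t(ux,y)-h_t(x,y)$ at $[\sqrt t\,x+\sqrt{1-t}\,y]$. It vanishes on $L_0$, $L_{1/2}$ and $L_1$. Any two choices of $y$ lie in one such subspace, so Lemma~\ref{l latitude} gives
$$h_t(ux,y)-h_t(x,y)=A_x(t,u),$$
where $A_x$ does not depend on $y$, is additive in $t\in\RR$, and vanishes at $t=\frac12$ and $t=1$.\smallskip

Since $h_t(ux,y)=h_t(x,\bar uy)$, the independence of $y$ shows that $A_x(t,\cdot)$ is a homomorphism. Since $h_t(x,y)=h_{1-t}(y,x)$, we get
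$$A_x(t,u)=A_y(1-t,\bar u)=A_y(t,u)\qquad(x\perp y).$$
Any two unit vectors are orthogonal to a third, so $A_x$ does not depend on $x$. Finally, $A_\mu(t,u)=A_\mu(t/m,u^m)=0$ if $u^m=1$.
\end{proof}

We call $A_\mu$ the \emph{twist} of $\mu$. It depends additively on $\mu$.

\begin{theorem}\label{t quaternion}
Let $n\geq3$. A measure on $H_n(\CC)$ is regular if and only if its twist is zero. Every measure on $H_n(\HH)$ or on $H_3(\OO)$ is regular.
\end{theorem}

\begin{proof}
A regular measure has zero twist. For the other assertions it suffices, by Proposition~\ref{p balanced}, to show that $\mu$ is balanced. Let $p\neq q$ be minimal, and write $m=\frac12(p+q)=te_1+(1-t)e_2$ with $e_1\perp e_2$ minimal. By the description of corners of rank two in \S\ref{subsec: factors}, the pairs of minimal projections with sum $2m$ are
$$m\pm\sqrt{t(1-t)}\,w,$$
where $w$ runs over the unit sphere of $J_{12}\cong\KK$. Let $h(w)$ be the sum of the values of $\mu$ on this pair. We must show that $h$ is constant.\smallskip

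For $\KK=\CC$ this is the vanishing of the twist. Let $\KK=\HH$ or $\OO$, and let $w\perp w'$. Add a third minimal projection $e_3\perp e_1,e_2$, and choose coordinates in which $w$ is real. Then $w'$ corresponds to an imaginary unit $i$, so $e_1,e_2,w,w'$ lie in a standard copy of $H_3(\CC)$. Lemma~\ref{l twist}, applied there with $u=\pm i$, gives $h(w)=h(w')$. As $\dim_\RR\KK\geq3$, any two points of the sphere are orthogonal to a third. So $h$ is constant.
\end{proof}

\subsection{The Berry measure}\ \smallskip

For $x,y\in\CC^n$ and $c\in\CC$, direct computation gives
\begin{equation}\label{eq omega}
\begin{aligned}
\omega(cx)&=|c|^2\omega(x)+\|x\|^2\omega(c),\\
\omega(x+y)+\omega(x-y)&=2\omega(x)+2\omega(y).
\end{aligned}
\end{equation}
So the class $\beta[x]\in\DD$ of $\omega(x)$ depends only on the ray of the unit vector $x$. If $x_1,\dots,x_n$ are the columns of a unitary matrix $V$, then
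$$\sum_j\omega(x_j)=\operatorname{Im}\tr(V^{-1}dV)=\omega(\det V)\in\omega(\TT).$$
Thus $\beta$ has sum zero over every orthonormal basis. Summing over an orthonormal basis of the range of a projection therefore defines a measure $\beta:\PP(H_n(\CC))\to\DD$, which we call the \emph{Berry measure}. By \eqref{eq omega}, its twist is
\begin{equation}\label{eq twist beta}
A_\beta(t,u)=2t\,\omega(u)\pmod{\omega(\TT)}.
\end{equation}
These elements generate $\DD$, so $\beta$ is not regular. To obtain a real-valued example, take two linearly independent derivations $\partial_1,\partial_2$ of $\RR$ and the frame function
$$(a_j+ib_j)_j\longmapsto\sum_j(\partial_1a_j\,\partial_2b_j-\partial_2a_j\,\partial_1b_j).$$

\begin{theorem}\label{t complex}
Let $n\geq3$ and let $\mu$ be a $G$-valued measure on $H_n(\CC)$. There are unique additive maps $\Phi:H_n(\CC)^\ZZ\to G$ and $D:\DD\to G$ such that
$$\mu(p)=\Phi(p)+D(\beta(p))\quad\hbox{for every projection }p.$$
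\end{theorem}

\begin{proof}
Write $A=A_\mu$. It induces a homomorphism $\ell\otimes\theta\mapsto A(\ell,e^{i\theta})$ on $\RR\otimes_\ZZ(\RR/\pi\ZZ)$. We show that this homomorphism annihilates Dehn invariants.\smallskip

Let $\kappa$ be entrywise conjugation with respect to some orthonormal basis. Computing with two vectors of that basis, we see that $\mu+\mu\kappa$ has twist $A(t,u)+A(t,\bar u)=0$. It is therefore regular, by Theorem~\ref{t quaternion}. In particular, for every orthonormal basis, $2\mu$ is regular on the matrices which are real in that basis.\smallskip

Fix a projection $d$ of rank two, and let $E=J_d^0$, a Euclidean space of dimension three. Every plane through the origin in $E$ has the form
$$W(x,y)=\operatorname{span}_\RR\{\eta,\ xy^*+yx^*\},\qquad\eta=[x]-[y],$$
for an orthonormal basis $x,y$ of the range of $d$. Here $\eta$ can be any prescribed unit vector of the plane. By the previous paragraph, $2\mu$ is regular on the standard subfactor $\RR d\oplus W$ for each such plane $W$. Let $\Phi_W:W\to G$ be the restriction of its extension. Then
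$$\Phi_{W(x,y)}(2t\eta)=2h_t(x,y)-4\mu[y]\qquad(0\leq t\leq1).$$
By Lemma~\ref{l twist} and additivity,
\begin{equation}\label{eq hinge}
\Phi_{W(e^{i\theta}x,y)}(\ell\eta)-\Phi_{W(x,y)}(\ell\eta)=A(\ell,e^{i\theta})\qquad(\ell\in\RR).
\end{equation}
The plane $W(e^{i\theta}x,y)$ is obtained by rotating $W(x,y)$ through the angle $\theta$ about $\eta$. The sense of this rotation relative to $\eta$ is the same for all $x,y$, because $U(2)$ acts transitively on orthonormal bases and preserves the orientation of $E$.\smallskip

Take a tetrahedron in $E$, and orient the boundary of each face by the outward normal. The three edge vectors of a face lie in the plane $W$ parallel to it and have sum zero. So their images under $\Phi_W$ have sum zero. Add these four identities. An edge of length $\ell_k$ occurs in two faces, with opposite directions, and the planes of these faces differ by a rotation about the edge through the dihedral angle $\theta_k$. By \eqref{eq hinge} the edge contributes $\pm A(\ell_k,e^{i\theta_k})$. The sign is fixed by the orientation conventions and is the same for all edges. Hence
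$$\sum_{k=1}^6A(\ell_k,e^{i\theta_k})=0.$$

By Theorem~\ref{t Jessen}, and since multiplication by $2$ is an automorphism of $\Omega$, there is a unique additive $D:\Omega\to G$ with $A(t,u)=D(2t\,\omega(u))$. As $A(\frac12,u)=0$, the map $D$ factors through $\DD$. By \eqref{eq twist beta}, it is the only additive map on $\DD$ for which $\mu-D\beta$ has zero twist. Theorem~\ref{t quaternion} completes the proof.
\end{proof}

\section{Properly non-modular \texorpdfstring{JBW$^*$}{JBW*}-algebras}\label{sec: infinite}

In this section $J$ is properly non-modular. It is then a reversible JW-algebra \cite[\S5.3]{HOS}, and it is the self-adjoint part of the weak$^*$-closed real $^*$-algebra $R$ that it generates. Write $e\approx f$ if $e=u^*u$ and $f=uu^*$ for some $u\in R$. We use two facts from \cite[Lemma 4.4 and Proposition 4.5]{BW85}; all of this is recalled in \cite[\S4.1]{EPV}.
\begin{enumerate}[$(i)$]
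\item If each of two projections is equivalent to a subprojection of the other, then they are equivalent.
\item If $J_e$ is properly non-modular, then $e$ is the sum of an infinite orthogonal sequence of projections, each equivalent to $e$.
\end{enumerate}
A reader interested only in von Neumann algebras may take $R$ to be the algebra itself.\smallskip

For an isometry $v\in R$ write $[v]=vv^*$. Two isometries are \emph{orthogonal} if their ranges are. By $(ii)$ there are isometries $s_1,s_2,\dots$ with $\sum_n[s_n]=\unit$. For each $m$ there are also isometries $r_1,\dots,r_m$ with $\sum_i[r_i]=\unit$, namely $r_i=\sum_ns_{m(n-1)+i}s_n^*$. We call a projection \emph{large} if it is equivalent to $\unit$, and \emph{small} if it is orthogonal to a large one. A projection can be both. By $(i)$, a projection which dominates a large one is large.

\begin{lemma}\label{l central}
For every projection $g$ there is a central projection $z$ such that $zg+(\unit-z)(\unit-g)$ is large. Consequently, a measure which vanishes on all small projections is zero.
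\end{lemma}

\begin{proof}
By the comparison theorem \cite[Theorem 5.2.13]{HOS} we can choose $z$ so that, for $g'=zg+(\unit-z)(\unit-g)$, some symmetry carries $\unit-g'$ to a subprojection of $g'$. Suppose that $c$ is a central projection and $cg'$ is modular. Then $c(\unit-g')$ is modular too. So their sum $c$ is modular \cite[Theorem 7.6.4]{HOS}, and $c=0$. Thus $J_{g'}$ is properly non-modular. By $(ii)$, $g'$ contains two orthogonal copies of itself, and hence a copy of $g'+(\unit-g')$. So $g'$ is large.\smallskip

For the last assertion, write $g=z-z(\unit-g)+(\unit-z)g$. The last two projections are orthogonal to $g'$, and $z=z[r_1]+z[r_2]$ is a sum of two small projections.
\end{proof}

We shall use a form of the Eilenberg swindle. Let $\rho(a)=\sum_ns_nas_n^*$, a unital $^*$-endomorphism of $R$. If $u$ is an isometry with small range, choose mutually orthogonal isometries $w,u_0,u_1,u_2,\dots$ with $u_0=u$. Then $v_1=\sum_{n\geq1}u_{n-1}s_n^*$ and $v_2=\sum_{n\geq1}u_ns_n^*$ are isometries orthogonal to $w$, and
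\begin{equation}\label{eq swindle}
v_1\rho(a)v_1^*=uau^*+v_2\rho(a)v_2^*\qquad(a\in R).
\end{equation}

Results like the next one go back to \cite{PT}.

\begin{lemma}\label{l generation}
Every $x\in J$ with $\|x\|\leq1$ is a sum of $24$ terms $\pm p$ with $p\in\PP(J)$. In particular, $J_e^\ZZ=J_e$ for every large projection $e$.
\end{lemma}

\begin{proof}
For orthogonal isometries $v,w$ and $0\leq a\leq\unit$, the two projections
$$\big[va^{1/2}\pm w(\unit-a)^{1/2}\big]$$
have sum $2vav^*+2w(\unit-a)w^*$. Apply this to $\rho(a)$ with $v=v_1$ and $v=v_2$, and subtract. By \eqref{eq swindle}, if $e=[u]$ is large and small, every $b$ with $0\leq b\leq2e$ is a sum of four terms $\pm p$.\smallskip

Now write $\unit=e_1+e_2+e_3$ with each $e_i$ large. Then $x$ is the sum of the three elements $e_ixe_i+e_ixe_{i+1}+e_{i+1}xe_i$, with indices modulo $3$. Each has norm at most $2$ and lies in the corner of $e_i+e_{i+1}$. Take positive and negative parts. The last assertion follows because $J_e\cong J$.
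\end{proof}

Fix a measure $\mu$ on $J$. If $x,y\in R$ satisfy $x^*y=0$ and $x^*x+y^*y=\unit$, then $x\pm y$ are isometries, and we put
$$h(x,y)=\mu[x+y]+\mu[x-y].$$
The argument rests on the following exchange identity.

\begin{lemma}\label{l exchange}
Let $x_1,x_2,y_1,y_2\in R$ have mutually orthogonal ranges. Suppose that $x_i^*x_i+y_j^*y_j=\unit$ for all $i,j$. Then
$$h(x_1,y_1)+h(x_2,y_2)=h(x_1,y_2)+h(x_2,y_1).$$
\end{lemma}

\begin{proof}
If $t_1,t_2$ are orthogonal isometries, then so are $(t_1\pm t_2)/\sqrt2$, and the two pairs have the same total range. Apply this to $t_i=x_i+y_i$ and to $t_i=x_i-y_i$, and add. With $x_\pm=(x_1\pm x_2)/\sqrt2$ and $y_\pm=(y_1\pm y_2)/\sqrt2$ we obtain
$$h(x_1,y_1)+h(x_2,y_2)=h(x_+,y_+)+h(x_-,y_-).$$
Interchanging $y_1$ and $y_2$ only changes the sign of $y_-$, which does not affect the right-hand side.
\end{proof}

The last step of the next proof dilates two positive elements to orthogonal projections. That device is due to Christensen \cite{Christensen}, and is used in \cite{BW94,EPV} to obtain approximate additivity. The exchange identity makes the additivity exact.

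\begin{proposition}\label{p difference}
Let $v_1,v_2$ be isometries which are both orthogonal to some third isometry. Then there is an additive map $\Delta:J\to G$ such that
$$\Delta(p)=2\mu(v_1pv_1^*)-2\mu(v_2pv_2^*)\qquad(p\in\PP(J)).$$
\end{proposition}

\begin{proof}
Choose mutually orthogonal isometries $w,w',w''$, all orthogonal to $v_1$ and $v_2$. For a contraction $x\in R$, take $y\in R$ with $x^*x+y^*y=\unit$ and set
$$D(x)=h(v_1x,wy)-h(v_2x,wy).$$
This does not depend on $y$. Indeed, if $y'$ is another choice, Lemma~\ref{l exchange} gives
$$h(v_ix,wy)+h(w'x,w''y')=h(v_ix,w''y')+h(w'x,wy)\qquad(i=1,2).$$
Subtracting, we get $D(x)=h(v_1x,w''y')-h(v_2x,w''y')$.\smallskip

Next, $D(x)$ depends only on $b=xx^*$. Fix isometries $r_1,r_2$ with $[r_1]+[r_2]=\unit$. Let $x=b^{1/2}u$ be the polar decomposition, so that $f=uu^*$ is the support of $b$, and put $e=u^*u$. Choose $y=r_1(\unit-b)^{1/2}u+r_2(\unit-e)$. Then
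$$[v_ix\pm wy]=t_{i,\pm}\,f\,t_{i,\pm}^*+wr_2(\unit-e)r_2^*w^*,$$
where $t_{i,\pm}=v_ib^{1/2}\pm wr_1(\unit-b)^{1/2}$. This is a sum of two orthogonal projections. The first depends on $x$ only through $b$, and the contribution of the second cancels in $D(x)$. We may therefore write $D(x)=\Delta(xx^*)$. If $b=p$ is a projection, then $t_{i,\pm}ft_{i,\pm}^*=v_ipv_i^*$, so $\Delta(p)$ has the stated value.\smallskip

Finally, $[t]=[tr_1]+[tr_2]$ for every isometry $t$, and hence $D(x)=D(xr_1)+D(xr_2)$. Given $b_1,b_2\geq0$ with $b_1+b_2\leq\unit$, take $x=b_1^{1/2}r_1^*+b_2^{1/2}r_2^*$. We get $\Delta(b_1+b_2)=\Delta(b_1)+\Delta(b_2)$, and Remark~\ref{r interval} applies.
\end{proof}

\begin{theorem}\label{t infinite}
Every measure $\mu$ on a properly non-modular JBW-algebra $J$ extends uniquely to an additive map $J\to G$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{l generation}. We first extend $2\mu$.\smallskip

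\noindent$(i)$ \emph{Corners.} Let $e=[u]$ be large and small. Take $v_1,v_2$ as in \eqref{eq swindle}, and $\Delta$ as in Proposition~\ref{p difference}. By \eqref{eq swindle}, $2\mu(upu^*)=\Delta(\rho(p))$ for every projection $p$. So $\Phi_e(x)=\Delta(\rho(u^*xu))$ is an additive extension of $2\mu$ to $J_e$. It is the only one, by Lemma~\ref{l generation}. In particular, $\Phi_e$ restricts to $\Phi_d$ whenever $d\leq e$ is large.\smallskip

\noindent$(ii)$ \emph{Gluing.} Write $\unit=e_1+\dots+e_6$ with each $e_i$ large. Define an additive map on $J$ by
$$\Phi(x)=\sum_i\Phi_{e_i}(e_ixe_i)+\sum_{i<j}\Phi_{e_i+e_j}(e_ixe_j+e_jxe_i).$$
It agrees with $\Phi_{\unit-e_l}$ on $J_{\unit-e_l}$ for each $l$. Hence
\begin{equation}\label{eq blocks}
\Phi(q)=2\mu(q)\quad\hbox{for every projection $q$ orthogonal to some $e_l$.}
\end{equation}
We claim that $\Phi(p)=2\mu(p)$ for every projection $p$. By Lemma~\ref{l central} we may assume that $w^*p=0$ for some isometry $w$. Put $e=e_1+e_2+e_3$.\smallskip

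We may also assume that $w^*ew\geq\frac12\unit$. To see this, let $g$ be the spectral projection of $w^*ew$ for $[\frac12,1]$. By Lemma~\ref{l central}, $zg+(\unit-z)(\unit-g)=[u]$ for a central projection $z$ and an isometry $u$. Replace $w$ by $wu$ and each $e_i$ by $ze_i+(\unit-z)e_{7-i}$, and keep the same map $\Phi$. The inequality now holds. The new $e_i$ are large, and \eqref{eq blocks} remains true, as one sees by splitting $q$ into $zq$ and $(\unit-z)q$.\smallskip

Put $T=\unit-ew(w^*ew)^{-1}w^*$. Then
$$Tp=p,\qquad w^*T=0,\qquad e_lT=e_l\quad(l=4,5,6).$$
For $l=4,5,6$ let $d_l=(\unit-[w])\wedge(\unit-e_l)$. The range of $T(\unit-e_l)$ lies under $d_l$. If $m\in\{4,5,6\}$ and $m\neq l$, then $e_mTe_m=e_m$. So $Te_m$ has right support $e_m$, and its range projection is equivalent to $e_m$. Thus $d_l$ is large, and so is $\unit-[w]$. By \eqref{eq blocks} and uniqueness, both $\Phi$ and $\Phi_{\unit-[w]}$ restrict to $\Phi_{d_l}$ on $J_{d_l}$.\smallskip

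Each block $e_ipe_j$ misses one of the indices $4,5,6$. So $p=x_4+x_5+x_6$ with $x_l\in J_{\unit-e_l}$. Then $p=TpT^*=\sum_lTx_lT^*$, with $Tx_lT^*\in J_{d_l}$. It follows that
$$2\mu(p)=\Phi_{\unit-[w]}(p)=\sum_l\Phi_{d_l}(Tx_lT^*)=\Phi(p),$$
which proves the claim.\smallskip

\noindent$(iii)$ \emph{The factor two.} The measure $\nu(p)=\mu(p)-\Phi(\frac12p)$ satisfies $2\nu=0$. Take isometries $r_1,\dots,r_4$ with $\sum_i[r_i]=\unit$. A large projection $[u]$ is the unit of a copy of $H_4(\RR)$, spanned by the elements $u(r_ir_j^*+r_jr_i^*)u^*$. So $\nu[u]=0$, by Lemma~\ref{l parity}. If $q$ is orthogonal to a large projection $f$, then $q+f$ is large, and $\nu(q)=\nu(q+f)-\nu(f)=0$. Lemma~\ref{l central} gives $\nu=0$, and $x\mapsto\Phi(\frac12x)$ is the required extension.
\end{proof}

\section{A Mackey-Gleason theorem for group-valued measures}\label{sec: main}

Theorems~\ref{t real}, \ref{t quaternion}, \ref{t complex} and~\ref{t infinite} together give our main result.

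\begin{theorem}\label{t main}
Let $\mathfrak J$ be a JBW$^*$-algebra, let $G$ be an abelian group, and let $\mu:\PP(\mathfrak J)\to G$ be additive on orthogonal pairs.
\begin{enumerate}[$(a)$]
\item If $\mathfrak J$ is properly non-modular, then $\mu$ extends uniquely to an additive map $\mathfrak J_{sa}\to G$.
\item If $\mathfrak J_{sa}$ is $H_n(\RR)$ with $n\geq4$, or $H_n(\HH)$ with $n\geq3$, or $H_3(\OO)$, then $\mu$ extends uniquely to an additive map $\{x\in\mathfrak J_{sa}:\tr x\in\ZZ\}\to G$.
\item If $\mathfrak J=M_n(\CC)$ with $n\geq3$, then $\mu=\Phi+D\beta$ for unique additive maps $\Phi:\{x\in\mathfrak J_{sa}:\tr x\in\ZZ\}\to G$ and $D:\DD\to G$.
\end{enumerate}
\end{theorem}

The universal group of $\PP(\mathfrak J)$ has one generator $\langle p\rangle$ for each projection, and one relation $\langle p+q\rangle=\langle p\rangle+\langle q\rangle$ for each orthogonal pair. Measures correspond to homomorphisms from this group. So the theorem says that $\langle p\rangle\mapsto p$, or $\langle p\rangle\mapsto(p,\beta(p))$ in case $(c)$, is an isomorphism onto the group listed in the introduction.\smallskip

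For bounded measures we recover the corresponding cases of \cite{Gleason,BW94,EPV}, and local convexity of the target is no longer needed.

\begin{corollary}\label{c tvs}
Let $\mathfrak J$ be as in $(a)$, $(b)$ or $(c)$, and let $X$ be a Hausdorff real topological vector space. Every measure $\mu:\PP(\mathfrak J)\to X$ with bounded range extends uniquely to a continuous linear map $\mathfrak J_{sa}\to X$.
\end{corollary}

\begin{proof}
In case $(c)$, the range of $A_\mu(t,\cdot)$ is a bounded subgroup of $X$ for each $t\in[0,1]$, and hence is zero. So $\mu$ is regular in all three cases. Let $V=J$ in case $(a)$, and $V=J^0$ otherwise. By Lemma~\ref{l generation} or \S\ref{subsec: factors}, the additive extension $\Phi$ is bounded on the unit ball of $V$. Since $\Phi(x/m)=\Phi(x)/m$, it is continuous on $V$, and so it is real linear there. In cases $(b)$ and $(c)$, extend it linearly from $J^0\oplus\ZZ p_0$ to $J^0\oplus\RR p_0$.
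\end{proof}

This proof does not use Theorem~\ref{t Jessen}. In particular, Lemmas~\ref{l sphere}, \ref{l latitude} and~\ref{l twist} and Proposition~\ref{p balanced} amount to a short proof of Gleason's theorem for $\CC^3$.\smallskip

Theorem~\ref{t main} can also be stated without mentioning measures, in analogy with the Dehn-Sydler theorem on polyhedra. A \emph{move} on a finite family of projections replaces two orthogonal members by their sum, or does the reverse. Two non-empty finite families are \emph{stably equidecomposable} if, after one and the same finite family is adjoined to both, they are connected by finitely many moves.

\begin{corollary}\label{c scissors}
In cases $(a)$ and $(b)$, two families $(p_i)$ and $(q_j)$ are stably equidecomposable if and only if $\sum p_i=\sum q_j$. In case $(c)$, they are stably equidecomposable if and only if $\sum p_i=\sum q_j$ and $\sum\beta(p_i)=\sum\beta(q_j)$.
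\end{corollary}

\begin{proof}
Families modulo moves form a commutative semigroup. Its Grothendieck group is the universal group.
\end{proof}

Compactness arguments yield finite configurations on which probability measures are approximately given by states (see \cite{HP}). We obtain an exact statement, without positivity.

\begin{corollary}\label{c finite}
Let $\mathcal S$ be a finite set of projections in $M_n(\QQ(i))$ with $n\geq3$, or in $M_n(\QQ)$ with $n\geq4$. There is a finite set $\mathcal T\supseteq\mathcal S$ of projections in $M_n(\CC)$, respectively $M_n(\RR)$, with the following property. Suppose that $f:\mathcal T\to\RR$ satisfies $f(p+q)=f(p)+f(q)$ whenever $p\perp q$ and $p,q,p+q\in\mathcal T$. Then there is a hermitian matrix $a$ such that $f(p)=\tr(ap)$ for all $p\in\mathcal S$.
\end{corollary}

\begin{proof}
The integer relations $\sum_{p\in\mathcal S}m_p\,p=0$ form a finitely generated group. The range of each $p\in\mathcal S$ has an orthonormal basis with algebraic coordinates, so $\beta(p)=0$. By Theorem~\ref{t main}, each generating relation is thus a consequence of finitely many defining relations of the universal group. Let $\mathcal T$ consist of $\mathcal S$ and all projections occurring in these. Then $f$ respects all integer relations in $\mathcal S$. Since the members of $\mathcal S$ have rational coordinates, it respects all real linear relations in $\mathcal S$ as well.
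\end{proof}

We close with the factors of low rank. A bounded regular real measure on a spin factor is linear, by the argument in Corollary~\ref{c tvs}. So the bounded counterexamples in \cite[\S6]{EPV} show that factors of type $I_2$ carry non-regular measures. For $H_3(\RR)$ the bounded theorem is true, and the Berry measure vanishes on real projections. Nevertheless the algebraic theorem fails. Valuations were used earlier to colour the rational sphere by C. Godsil and J. Zaks \cite{GZ}; the construction below works on the whole real sphere.

\begin{proposition}\label{p three}
There is a measure $\mu:\PP(H_3(\RR))\to\QQ$ which is not regular.
\end{proposition}

\begin{proof}
Let $s\in(0,1)$ be transcendental. By Chevalley's extension theorem, the valuation at infinity of $\QQ(s)$ extends to $\RR$. So $\RR$ has a valuation ring $\mathcal O\supseteq\QQ$ with $s\notin\mathcal O$. Its residue field $k$ has characteristic zero. Since $s^2\notin\mathcal O$, there is a $\QQ$-linear map $\lambda:\RR\to\QQ$ which vanishes on $\mathcal O$ and has $\lambda(s^2)=1$.\smallskip

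Call a unit vector $x\in\RR^3$ \emph{polar} if $x\notin\mathcal O^3$. In that case $x=\varrho x'$, where $\varrho\notin\mathcal O$ and $x'\in\mathcal O^3$ has non-zero reduction in $k^3$. Let $\delta(x)$ be the line spanned by this reduction. It is isotropic, because $x'\cdot x'=\varrho^{-2}$ lies in the maximal ideal. If $x\perp y$ are both polar, then $\delta(x)\perp\delta(y)$. A non-degenerate quadratic space of dimension three contains no totally isotropic plane, so $\delta(x)=\delta(y)$.\smallskip

Put $c=\sqrt{1-s^2}$ and $\delta_0=\delta(s,c,0)$. For a unit vector $x$ define
$$\mu[x]=\begin{cases}\lambda(x_1^2)&\hbox{if $x$ is polar and }\delta(x)=\delta_0,\\ 0&\hbox{otherwise.}\end{cases}$$
Consider an orthonormal basis $x,y,z$. Its polar members all give the same line $\delta$, and $\lambda$ annihilates the squared coordinates of its other members. So the sum of $\mu$ over the basis is either $0$ or $\lambda(x_1^2+y_1^2+z_1^2)=\lambda(1)=0$. Thus $\mu$ defines a measure with $\mu(\unit)=0$.\smallskip

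The six unit vectors
$$(s,\pm c,0),\qquad(0,s,\pm c),\qquad(\pm c,0,s)$$
determine projections with sum $2\cdot\unit$. They are all polar. As $(c/s)^2=s^{-2}-1$, the number $c/s$ is a unit of $\mathcal O$, and so their six lines $\delta$ are distinct. The sum of $\mu$ over them is therefore $\lambda(s^2)=1$, whereas $2\mu(\unit)=0$.
\end{proof}

Whether every measure is regular is thus decided for all JBW$^*$-factors except those of type $II_1$. That case, and the full universal group of $H_3(\RR)$, remain open.

\end{document}
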